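\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\nrm}[1]{\| #1 \|}

\begin{document}
\title{Modal Interpretations and the Born Rule\\ in More Than One Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent It is shown that local possessed values cannot obey the Born rule in even two inertial frames. In a relativistic quantum field theory this holds for every nontrivial local observable taken to be definite at all places and times, with no assumption that any particular transformation of the state can be performed. For $k$ frames the least attainable worst-case error is exactly $1-1/k$, and for a generic state the rule holds in at most one frame.

\bigskip

\section{Introduction}

A modal interpretation leaves the unitary evolution of the quantum state untouched and adds a stock of possessed values, which are supposed to be distributed according to the Born rule. Each inertial frame has its own hyperplanes of simultaneity, and a value possessed at a point lies on one hyperplane from every frame. We may therefore ask in how many frames the Born rule can hold at once, and how nearly it can hold in the others.

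It is known that it cannot hold in all of them. Berndl \emph{et al.} \cite{Berndl} proved this for particle trajectories, and Dickson and Clifton \cite{DC} and Arntzenius \cite{Arnt} for a wide class of modal interpretations. Myrvold \cite{Myr} generalized these arguments so as to cover interpretations of Bub's type \cite{Bub}, in which a fixed observable $R$ is always definite. His theorem has two provisos. The values of $R$ must be local properties, and it must be possible to apply to the systems certain transformations that mix the eigenstates of $R$. Leegwater \cite{Leeg} and Ormrod and Barrett \cite{OB} have since given versions for the outcomes of unitarily described measurements, and Ormrod, Vilasini and Barrett \cite{OVB} have extended these beyond quantum theory; see \cite{Myr21,SYL} for reviews.

The proofs in \cite{Berndl,Myr,OB} use three frames, and the proof in \cite{Leeg} uses four. (An argument of Gao's compares only two, but it relies on assumptions about the correlations between successive outcomes \cite[\S IX]{SYL}.) All of them rest on specially chosen states and manipulations, and they force only a partial failure of the Born rule. Leegwater's four parity conditions, for example, force an error of $1/4$ in one of his frames. Earman and Ruetsche \cite{ER} found the earlier theorems inconclusive, and urged that the question be pursued in algebraic quantum field theory (see also \cite{Clif,CC}). Berndl \emph{et al.} expressed the belief that situations in which the rule does hold in all frames are rare.

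In this paper we retain Myrvold's first proviso and prove the following. Any two frames, however small their relative velocity, suffice for a contradiction (Section 2). In a quantum field theory with positive energy, in which $R$ is definite at every place as well as every time, the second proviso can be dropped (Section 3). If $\epsilon_1,\ldots,\epsilon_k$ are the errors made in $k$ given frames, there are states that force $\sum_i (1-\epsilon_i)$ to be at most $1$, to any desired accuracy, and this bound is sharp (Section 4). Finally, for a generic state there is at most one frame, among all frames, in which the rule holds (Section 5). Transition probabilities for possessed values play no role.

\section{The proof for two frames}

Myrvold's argument uses two systems, each considered at an early and a late point, and the four hyperplanes that join a point of one to a point of the other. This arrangement needs three frames. The two hyperplanes that join an early point to a late one cross between the systems, and each of them meets the hyperplane that joins the two early points. We will use six hyperplanes instead, and will arrange for one and the same quantity to be readable in two places.

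Let $\Sigma$ and $\Sigma'$ be distinct frames, that is, frames with different future unit normals $n$, $n'$. Their time coordinates are $t = n\cdot x$ and $t' = n'\cdot x$. The pair $(t,t')$ serves as coordinates on the plane $\Pi$ spanned by $n$ and $n'$. Nonzero vectors orthogonal to $\Pi$ are spacelike, and displacement along them changes neither $t$ nor $t'$. We call them \emph{transverse}.

Let $\alpha_1,\alpha_2,\alpha_3$ be the hyperplanes $t = t_1,t_2,t_3$, and let $\beta_1,\beta_2,\beta_3$ be the hyperplanes $t' = t'_1,t'_2,t'_3$. Let $p_{ij}$ be the point of $\Pi$ that lies on $\alpha_i\cap\beta_j$. We associate with each of five systems an early point and a late point (see Figure 1):
\begin{equation}\label{table}
\begin{array}{c|ccccc}
 & S_1 & S_2 & S_3 & S_4 & S_5 \\ \hline
\mbox{early} & p_{11} & p_{11} & p_{12} & p_{12} & p_{21} \\
\mbox{late} & p_{23} & p_{33} & p_{23} & p_{33} & p_{32}
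\end{array}
\end{equation}
The six hyperplanes will be said to form a \emph{hexagon} if the five displacements from early point to late point are all future timelike.

\begin{figure}[ht]
\begin{center}
\begin{picture}(340,235)(0,0)
\put(60,40){\line(1,0){225}} \put(60,150){\line(1,0){225}} \put(60,205){\line(1,0){225}}
\put(90,20){\line(0,1){205}} \put(145,20){\line(0,1){205}} \put(255,20){\line(0,1){205}}
\put(290,37){$\alpha_1$} \put(290,147){$\alpha_2$} \put(290,202){$\alpha_3$}
\put(85,6){$\beta_1$} \put(140,6){$\beta_2$} \put(250,6){$\beta_3$}
\put(90,40){\circle*{5}} \put(145,40){\circle*{5}} \put(90,150){\circle*{5}}
\put(145,205){\circle*{5}} \put(255,150){\circle*{5}} \put(255,205){\circle*{5}}
\put(70,29){$p_{11}$} \put(125,29){$p_{12}$} \put(70,139){$p_{21}$}
\put(125,212){$p_{32}$} \put(260,139){$p_{23}$} \put(260,212){$p_{33}$}
\thicklines
\put(90,40){\vector(3,2){161}} \put(90,40){\vector(1,1){161}}
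\put(145,40){\vector(1,1){106}} \put(145,40){\vector(2,3){107}}
\put(90,150){\vector(1,1){51}}
\end{picture}

\textbf{Figure 1}. A hexagon, drawn in the coordinates $(t',t)$. The arrows are the five systems, which lie at different transverse positions.
\end{center}
\end{figure}

Hexagons exist. Take future timelike vectors $a$, $b$ in $\Pi$, with coordinates $(\tau_a,\tau_a')$ and $(\tau_b,\tau_b')$, and put
\begin{equation}\label{times}
(t_1,t_2,t_3) = (0,\ \tau_a,\ \tau_a+\tau_b), \qquad
(t'_1,t'_2,t'_3) = (0,\ \tau'_b,\ \tau'_a+\tau'_b).
\end{equation}
The displacement of $S_5$ is $b$. The other four have coordinates $(\tau_a \mbox{ or } \tau_a+\tau_b,\ \tau'_a \mbox{ or } \tau'_a+\tau'_b)$, and tend to $a$ as $b \to 0$. So (\ref{times}) is a hexagon when $b$ is small enough.

Now shift the five systems far apart by transverse displacements. Each has an early \emph{site} and a late \emph{site}, which lie on the same hyperplanes $\alpha_i$, $\beta_j$ as the points in (\ref{table}). Suppose that each system has an always-definite local observable $R$, with eigenstates $\ket{0}$, $\ket{1}$ for the values $+1$, $-1$. Suppose also, for the present, that the systems are isolated from one another, and that each undergoes a Hadamard transformation on its way from its early site to its late site. In the Heisenberg picture, $R$ is then represented by the Pauli operator $Z_s$ at the early site of $S_s$, and by $X_s$ at its late site.

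Since the values are local, each site bears a single value, whichever hyperplane through it is under consideration. The requirement to be tested is the restriction of Myrvold's relativistic Born rule to one frame.

\begin{quote}
\emph{Born Rule in $\Sigma$.} On each hyperplane of simultaneity of $\Sigma$, the values possessed at the sites on that hyperplane have the joint distribution that the quantum state assigns to the corresponding observables.
\end{quote}

Let $V_{ij}$ be the product of the values at those sites which (\ref{table}) assigns to $p_{ij}$. The corresponding operators are
\begin{equation}\label{V}
\begin{array}{lll}
V_{11}: Z_1Z_2, \quad & V_{23}: X_1X_3, \quad & V_{21}: Z_5, \\
V_{12}: Z_3Z_4, & V_{33}: X_2X_4, & V_{32}: X_5 .
\end{array}
\end{equation}
To each hyperplane we attach a test that concerns only sites on that hyperplane:
\begin{equation}\label{tests}
\begin{array}{lll}
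\alpha_1: V_{11}V_{12} = +1, \quad & \beta_2: V_{12}V_{32} = +1, \quad & \alpha_3: V_{32}V_{33} = -1, \\
\beta_3: V_{33}V_{23} = +1, & \alpha_2: V_{23}V_{21} = +1, & \beta_1: V_{21}V_{11} = +1 .
\end{array}
\end{equation}
Each $V_{ij}$ occurs twice, so the product of the left sides is $+1$. The product of the right sides is $-1$. Every assignment of values therefore fails at least one test, and for any joint distribution the six probabilities of failure add up to at least $1$.

To violate this, consider the following states of $S_1,\ldots,S_4$, which are those of the smallest Bacon--Shor code \cite{Bacon}:
\begin{equation}
\ket{\bar 0} = \tfrac{1}{\sqrt2}\left(\ket{0000}+\ket{1111}\right), \qquad
\ket{\bar 1} = \tfrac{1}{\sqrt2}\left(\ket{1010}+\ket{0101}\right).
\end{equation}
On their span, $Z_1Z_2$ and $Z_3Z_4$ act as one and the same Pauli operator $\bar Z$. Likewise, $X_1X_3$ and $X_2X_4$ both act as $\bar X$. Let the state of the five systems be
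\begin{equation}\label{state}
\tfrac{1}{\sqrt2}\,\ket{\bar 0}\left(\cos\tfrac{\pi}{8}\,\ket{0}+\sin\tfrac{\pi}{8}\,\ket{1}\right)
+\tfrac{1}{\sqrt2}\,\ket{\bar 1}\left(\sin\tfrac{\pi}{8}\,\ket{0}-\cos\tfrac{\pi}{8}\,\ket{1}\right).
\end{equation}
According to the Born rule, the tests on $\alpha_1$ and $\beta_3$ are passed with certainty. The other four involve the familiar correlations of \cite{CHSH},
\begin{equation}
\langle \bar Z Z_5\rangle = \langle \bar Z X_5\rangle = \langle \bar X Z_5\rangle = -\langle \bar X X_5\rangle = \tfrac{1}{\sqrt2},
\end{equation}
and each is failed with probability $\frac12(1-1/\sqrt2)$. The six Born probabilities of failure add up to
\begin{equation}\label{sum}
2-\sqrt2 < 0.6 .
\end{equation}
We have thus proved:

\begin{quote}
\emph{Theorem 1.} For any two distinct frames, the five systems can be so placed that, in the state (\ref{state}), no joint distribution of local possessed values satisfies the Born rule in both frames.
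\end{quote}

The argument extends to interpretations that take the definite observables from the spectral decomposition of the reduced state, by the device used in \cite{Myr}. Give each system a pointer, replace $\ket{0}$, $\ket{1}$ by products of these with orthogonal pointer states, and apply the Hadamard transformation to the products. The reduced state of $S_s$ is then diagonal in $R$ at both sites, with eigenvalues $\frac12(1\pm\langle Z_s\rangle)$ and $\frac12(1\pm\langle X_s\rangle)$. Each of these ten expectation values vanishes only on a closed, nowhere dense set of states. A small change in (\ref{state}) will therefore remove all degeneracies, making $R$ definite at every site, while keeping the sum of the failure probabilities below $1$.

Nor is flatness essential, if the systems may be treated as pointlike. Two distinct smooth spacelike foliations have different normals at some point, and near that point their time functions can serve as $t$ and $t'$. The five displacements are timelike for the metric at the point, and hence for the actual metric once the arrangement has been scaled down sufficiently.

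\section{Transformations dispensed with}

One might hope to escape by choosing an observable $R$ whose eigenstates cannot be mixed at will. In a relativistic field theory this does not help, because the theory's own time evolution does all the mixing that is needed.

We make the usual assumptions of the algebraic approach \cite{Haag}, in four-dimensional Minkowski spacetime.
\begin{enumerate}
\item[(i)] Translations are represented by a strongly continuous unitary group $U(x)$, with spectrum in the closed forward cone. We write $A(x) = U(x)AU(x)^\dag$.
\item[(ii)] To bounded regions there correspond von Neumann algebras, which grow with the region, are covariant under translations, and commute at spacelike separation. Their elements are the \emph{local} operators.
\item[(iii)] There is a translation-invariant unit vector $\Omega$, and the vectors $A\Omega$, with $A$ local, are dense. For spacelike $z$, the operators $U(\rho z)$ converge weakly to the projection onto $\Omega$ as $\rho\to\infty$. We write $\omega(A) = \ip{\Omega}{A\Omega}$.
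\end{enumerate}
The last condition is the cluster property, which expresses the uniqueness of the vacuum.

We will need the Reeh--Schlieder property that a local $A$ with $A\Omega = 0$ is zero. To recall the proof, let $B$ be local. Then $AU(x)B\Omega = AB(x)\Omega = 0$ for an open set of spacelike $x$. By (i), this function of $x$ is the boundary value of an analytic function, so it vanishes for all $x$. Hence $AB\Omega = 0$ for every local $B$, and $A=0$.

Suppose that some local observable other than a multiple of the identity is definite, and that the same is true of all its translates. By passing to a spectral projection we obtain such an observable $R$, localized in a compact region $O$, with
\begin{equation}
R = R^\dag, \qquad R^2 = I, \qquad R \neq \pm I .
\end{equation}
This $R$ is fixed from now on. The Reeh--Schlieder property gives $|\omega(R)| < 1$. The value of $R(x)$ will be called the value at the site $x$.

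Call two sites \emph{distant} if $O+x$ and $O+y$ are spacelike separated. Call a finite set $\Gamma$ of sites \emph{admissible} if any two of its points are either distant or timelike separated. The sites of $\Gamma$ on any one spacelike hyperplane are then mutually distant, and their observables commute. An event $E$ concerning their values corresponds to a projection $P_E$, and has Born probability $\nrm{P_E\Psi}^2$ in the state $\Psi$. We will impose the Born rule only on admissible sets. This is a weak demand: for any one frame it can always be met, by giving each hyperplane its Born distribution independently of the others.

The first step is to show that $R$ cannot commute with all its near time translates. The fact is of the type found by Borchers \cite{Borch}, and has a short direct proof.

\begin{quote}
\emph{Lemma 1.} Let $N$ be the set of future timelike vectors $\Delta$ with $[R,R(\Delta)]\neq 0$. Then $N$ is open, and for each future timelike $n$ it contains $\tau n$ for arbitrarily small $\tau>0$.
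\end{quote}

Openness follows from strong continuity. For the rest, write $U(\tau n) = e^{i\tau H}$, with $H\geq 0$, and let $\nu$ be the spectral measure of $H$ in the vector $R\Omega$. If $R(\tau n)$ commuted with $R$ for all $0<\tau<\tau_0$, the vacuum expectation value of the commutator would give $\int \sin(\tau E)\,d\nu(E) = 0$ for these $\tau$. Integration over $\tau$ yields
\begin{equation}
\int_{E>0} \frac{1-\cos \tau E}{E}\, d\nu(E) = 0, \qquad 0<\tau<\tau_0 .
\end{equation}
The integrand is nonnegative, and at no $E>0$ does it vanish for two incommensurable values of $\tau$. So $HR\Omega = 0$. Since $n$ is timelike, (i) implies that $R\Omega$ is translation invariant, and (iii) then gives $R\Omega = \omega(R)\Omega$. Hence $R = \omega(R)I$, contrary to assumption. This proves the lemma.

\medskip

The second step is to find, in the field, something to play the part of the systems of Section 2. We use the standard analysis of a pair of projections \cite{Halmos}, whose bearing on Bell inequalities is known from Landau \cite{Landau}. For $\Delta\in N$ put $A = R$, $B = R(\Delta)$ and $C = \frac12(AB+BA)$. Then $C$ commutes with $A$ and $B$, and
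\begin{equation}
[A,B]^\dag [A,B] = 4(I-C^2).
\end{equation}
The spectrum of $C$ therefore contains a point of $(-1,1)$. Fix one, and call it $c(\Delta)$. Define
\begin{equation}
W(c) = cZ+\sqrt{1-c^2}\,X .
\end{equation}

Consider the spectral subspace of $C$ belonging to a small interval around $c(\Delta)$. On it, the operator $K = (I-C^2)^{-1/2}(B-CA)$ is self-adjoint, has square $I$, and anticommutes with $A$. So this subspace contains a unit vector $\xi_0$ with $A\xi_0=\xi_0$, and $\xi_1 = K\xi_0$ is orthogonal to it. With respect to $\xi_0$, $\xi_1$, the matrices of $A$ and $K$ are $Z$ and $X$. Since $B = CA+(I-C^2)^{1/2}K$, the matrix of $B$ tends to $W(c(\Delta))$ as the interval shrinks. Approximating $\xi_j$ by vectors $L_j\Omega$, we obtain local operators $L_0$, $L_1$ for which the three $2\times2$ matrices
\begin{equation}\label{mat}
\omega(L_j^\dag L_k), \qquad \omega(L_j^\dag R L_k), \qquad \omega(L_j^\dag R(\Delta) L_k)
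\end{equation}
are as close as we please to $I$, $Z$ and $W(c(\Delta))$, respectively.

By an \emph{array} we will mean a list of $m$ systems, together with a unit vector $\psi\in(\mathbb{C}^2)^{\otimes m}$. The $s$th system is specified by an early point $y_s$, a late point $y_s+\Delta_s$ with $\Delta_s\in N$, and a spacelike vector $z_s$. Its early value is modelled by $Z$, and its late value by $W(c(\Delta_s))$, acting on the $s$th factor. For any selection of at most one value from each system, $\psi$ yields a joint distribution, which we call the \emph{model} distribution.

\begin{quote}
\emph{Lemma 2.} Given an array, there are numbers $\rho_s$ and a local operator $L$, with $\nrm{L\Omega}=1$, such that the sites $y_s+\rho_s z_s$ and $y_s+\Delta_s+\rho_s z_s$ form an admissible set, and the following hold to any prescribed accuracy. For every selection of at most one site from each system, the Born distribution in the state $L\Omega$ is the model distribution, and the Born distribution in the state $\Omega$ is that of independent values with mean $\omega(R)$.
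\end{quote}

To see this, choose for each system operators as in (\ref{mat}), and let $L_{s0}$, $L_{s1}$ be their translates by $y_s$. Put
\begin{equation}
L' = \sum_{j_1,\ldots,j_m} \psi_{j_1\ldots j_m} \prod_s L_{sj_s}(\rho_s z_s).
\end{equation}
Let each $A_s$ be one of $I$, $R(y_s)$, $R(y_s+\Delta_s)$. If each $\rho_s$ is large enough, given its predecessors, then sites of different systems are distant and operators belonging to different systems commute. In that case
\begin{equation}\label{prod}
\omega\Big(L'^\dag \prod_s A_s(\rho_s z_s)\, L'\Big)
= \sum_{j,k} \bar\psi_j \psi_k\; \omega\Big(\prod_s (L_{sj_s}^\dag A_s L_{sk_s})(\rho_s z_s)\Big).
\end{equation}
By (iii), $\omega(AB(\rho z))\to\omega(A)\omega(B)$ for any local $A$, $B$. Only finitely many products occur in (\ref{prod}). So, by choosing $\rho_1,\rho_2,\ldots$ successively large, we can bring each expectation value on the right as close as we please to $\prod_s\omega(L_{sj_s}^\dag A_s L_{sk_s})$. We can at the same time bring $\omega(\prod_s A_s(\rho_s z_s))$ close to $\prod_s\omega(A_s)$.

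By (\ref{mat}), the left side of (\ref{prod}) is then close to the corresponding expectation value in the model. The case in which every $A_s = I$ shows that $\nrm{L'\Omega}$ is close to $1$, and we take $L = L'/\nrm{L'\Omega}$. The joint probabilities of commuting observables with values $\pm1$ are fixed linear combinations of the expectation values of their products, so the lemma follows.

\medskip

We have no control over the numbers $c(\Delta)$, whereas Section 2 used $c=0$. The third step overcomes this, and also turns the inequality (\ref{sum}) into a contradiction among events that are all nearly certain.

Call a hexagon \emph{active} if its five displacements lie in $N$. By Lemma 1 we can choose $a$ in (\ref{times}) to be a small multiple of $n$ lying in $N$, and then $b$ to be a much smaller one. Hence there are active hexagons with all six times arbitrarily close to zero. A hexagon remains active under small changes in its six times. It also remains active when a common constant is added to the $t_i$, or to the $t'_j$.

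\begin{quote}
\emph{Lemma 3.} Given an active hexagon and $\delta>0$, there is an array, each of whose systems has its points given by a column of (\ref{table}) and has $z_s$ transverse, with the following property. For each of the six hyperplanes $\sigma$ there is an event $G_\sigma$, depending only on the values at sites on $\sigma$, whose model probability exceeds $1-\delta$. No assignment of values belongs to all six events.
\end{quote}

Say that two observables with values $\pm1$ have \emph{overlap} $\lambda\in(0,1)$ if they leave invariant a two-dimensional subspace on which each takes both values, and on which their $+1$ eigenvectors $u$, $v$ satisfy $|\ip{u}{v}|^2=\lambda$. In a suitable basis of that subspace they act as $Z$ and $W(2\lambda-1)$. The early and late observables of a single system have overlap $\lambda = \frac12(1+c(\Delta))$.

There are two ways of changing the overlap. Reversing the sign of the second observable replaces $\lambda$ by $1-\lambda$. Alternatively, we may take $p$ copies, and replace each observable by the one that equals $+1$ just when all $p$ copies of it equal $+1$. The span of $u^{\otimes p}$ and $v^{\otimes p}$ is invariant under both new observables, and their overlap is $\lambda^p$.

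Taking copies, reversing a sign, and taking copies again gives overlap $(1-\lambda^p)^q$. (This is the `tribes' construction of \cite{BL}.) As $q$ increases from zero, these numbers fall from $1$ toward $0$ in steps of at most $\lambda^p$. For large $p$ and suitable $q$, the overlap is therefore as close to $\frac12$ as we please. A block of $pq$ systems thus has a two-dimensional subspace on which one function of the early values acts as $Z$, and one function of the late values acts as $W(c')$, with $|c'|$ arbitrarily small.

Replace each of the five systems of Section 2 by such a block. Form the state (\ref{state}) in the product of the five subspaces, and use the block functions in (\ref{V}). It is still true that every assignment of values fails one of the tests (\ref{tests}). The model probabilities $f_\sigma$ of failure depend continuously on the five numbers $c'$, so by (\ref{sum}) we can arrange that $\sum_\sigma f_\sigma<0.6$.

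Finally, take $M$ copies of the whole, in a product state. Let $G_\sigma$ be the event that the fraction of copies failing the test on $\sigma$ is less than $f_\sigma+1/20$. By Chebyshev's inequality, $G_\sigma$ has model probability at least $1-100/M$. For every assignment of values the six fractions add up to at least $1$, whereas in the intersection of the six events they would add up to less than $0.9$. This proves Lemma 3.

\medskip

Lemmas 2 and 3 together give a state in which six events, each on a hyperplane of $\Sigma$ or $\Sigma'$, are jointly impossible, although each has Born probability greater than $5/6$. The conclusion of Theorem 1, that the Born rule cannot hold in both frames, therefore applies to every $R$ in every theory satisfying (i)--(iii). The interval between an early site and a late one may have to be very short. That is no obstacle for an observable that is definite at all times.

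\section{The size of the violation}

Let $\mu$ be a joint distribution for the values on an admissible set $\Gamma$, and let $\Psi$ be a state. We define the \emph{error} of $\mu$ in the frame $\Sigma$ to be
\begin{equation}
\epsilon(\Sigma) = \max_{\sigma,\,E}\ \big|\,\mu(E)-\nrm{P_E\Psi}^2\,\big| ,
\end{equation}
where $\sigma$ ranges over the hyperplanes of $\Sigma$, and $E$ over the events that depend only on the values at sites on $\sigma$. The Born rule holds in $\Sigma$ just when $\epsilon(\Sigma)=0$. An error close to $1$ means that some event which the Born rule makes nearly certain almost never occurs.

\begin{quote}
\emph{Theorem 2.} Let $\Sigma_1,\ldots,\Sigma_k$ be distinct frames, and let $\delta>0$. There are an admissible set $\Gamma$ and a state $\Psi$ of bounded energy such that every $\mu$ satisfies
\begin{equation}\label{bound}
\sum_{i=1}^k \big(1-\epsilon(\Sigma_i)\big) \leq 1+\delta .
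\end{equation}
Conversely, for any admissible $\Gamma$, any state, and any weights $w_i\geq0$ with sum $1$, there is a $\mu$ with $1-\epsilon(\Sigma_i)\geq w_i$ for all $i$.
\end{quote}

The converse is immediate. Let $\mu_i$ satisfy the Born rule in $\Sigma_i$, and take $\mu=\sum_i w_i\mu_i$.

For the first part, a single hexagon is not enough, since the failure might be shared out among its six hyperplanes. We need families of hyperplanes so rich that any sizeable part of one family forms an active hexagon with any sizeable part of another. These will be built by a counting argument on trees, of a kind familiar in Ramsey theory \cite{FW}.

Assume $k\geq2$, and choose $r$ with $k(2/3)^r<\delta/2$. Take $J=rk(k-1)$ \emph{levels} $\ell=1,\ldots,J$, and allot $2r$ of them to each pair of frames. For each level in turn, choose an active hexagon for the pair to which it is allotted. Write $\tau_i^\ell(1),\tau_i^\ell(2),\tau_i^\ell(3)$ for its times in $\Sigma_i$, and set these equal to zero if $\Sigma_i$ is not in the pair. Let $\theta_\ell>0$ be such that this hexagon remains active when each of its times is changed by at most $\theta_\ell$. We require that the times chosen at all later levels be smaller than $\theta_\ell/J$ in absolute value.

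For each word $e=(e_1,\ldots,e_J)\in\{1,2,3\}^J$, let $\sigma_i(e)$ be the hyperplane of $\Sigma_i$ at the time
\begin{equation}
\sum_{\ell=1}^J \tau_i^\ell(e_\ell).
\end{equation}
Different words may label the same hyperplane. Suppose that $i\neq j$, and that $Q_i$ and $Q_j$ are sets each containing more than a fraction $(2/3)^r$ of all words. We claim that among the hyperplanes $\sigma_i(e)$, $e\in Q_i$, and $\sigma_j(e)$, $e\in Q_j$, there are six that form an active hexagon.

Say that a set of words \emph{branches} at level $\ell$ if it contains three words that agree in their first $\ell-1$ letters and have the three different $\ell$th letters. In passing from initial segments of length $\ell-1$ to those of length $\ell$, the number of segments occurring in the set is multiplied by at most $3$, and by at most $2$ if the set does not branch at $\ell$. A set that fails to branch at $r$ levels therefore has at most $2^r3^{J-r}$ members.

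It follows that $Q_i$ and $Q_j$ each fail to branch at fewer than $r$ levels. So both branch at some level $\ell$ among the $2r$ allotted to this pair of frames. The three words from $Q_i$ give the times $\tau_i^\ell(1),\tau_i^\ell(2),\tau_i^\ell(3)$, apart from a common constant contributed by the earlier levels and changes smaller than $\theta_\ell$ contributed by the later ones. The same is true for $Q_j$. These six times define an active hexagon, as claimed.

Now apply Lemma 3 to every one of the finitely many active hexagons that can be formed from the hyperplanes $\sigma_i(e)$. Combine all the resulting arrays in a product state, and apply Lemma 2 to obtain $\Gamma$ and a state of the field. The shifts $\rho_s z_s$ are transverse for the hexagon to which the system belongs, so each site stays on its two hyperplanes. For each hyperplane $\sigma$, let $\hat G_\sigma$ be the intersection of the events $G_\sigma$ supplied by the hexagons to which it belongs.

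If the tolerances in the two lemmas are small enough, every $\hat G_\sigma$ has Born probability greater than $1-\delta/(2k)$. These finitely many strict inequalities survive a small change in the state. Since vectors of bounded energy are dense, we may take the state $\Psi$ to be one of them.

For an assignment $v$ of values on $\Gamma$, let $d_i(v)$ be the fraction of words $e$ for which $v\in \hat G_{\sigma_i(e)}$. If two of these fractions exceeded $(2/3)^r$, the claim would provide an active hexagon all six of whose events contained $v$, and this is impossible. Hence, for every $v$,
\begin{equation}\label{dens}
\sum_i d_i(v) \leq 1+k(2/3)^r < 1+\delta/2 .
\end{equation}
On the other hand, the mean of $d_i$ under $\mu$ is an average of probabilities $\mu(\hat G_\sigma)$ over hyperplanes of $\Sigma_i$, and so is at least $1-\delta/(2k)-\epsilon(\Sigma_i)$. Taking the mean of (\ref{dens}) gives (\ref{bound}), and completes the proof.

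\medskip

The same proof, without Lemma 2, applies to a sufficiently large collection of the idealized systems of Section 2. In either setting, the largest of the $k$ errors can be forced arbitrarily close to $1-1/k$, and can always be held to that value by taking equal weights. If the Born rule holds exactly in $\Sigma_1$, then (\ref{bound}) gives $\epsilon(\Sigma_i)\geq1-\delta$ for every other $i$, however slowly $\Sigma_i$ moves with respect to $\Sigma_1$.

\section{The prevalence of the violation}

The states constructed so far are special, and depend on the frames. We cannot expect the contradiction to arise in every state. For the free scalar field, let $R$ be the sign of a smeared field $\phi(f)$. There is a classical Gaussian random field whose covariance is the real part of the two-point function of the translates of $\phi(f)$, and its signs reproduce the vacuum distribution at any set of mutually distant sites. In that state the Born rule holds in all frames. We now show that such cases are exceptional.

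Say that a state \emph{excludes} a pair of distinct frames if there is an admissible set on which no joint distribution satisfies the Born rule in both.

\begin{quote}
\emph{Theorem 3.} For any compact set $\mathcal{K}$ of pairs $(n,n')$ with $n\neq n'$, the unit vectors that exclude every pair in $\mathcal{K}$ contain an open dense subset of the unit sphere. The unit vectors that exclude every pair of distinct frames contain a dense $G_\delta$ set.
\end{quote}

The second statement follows from the first by Baire's theorem, since the set of all pairs is a countable union of compact sets. Halvorson and Clifton \cite{HC} proved that generic states violate a Bell inequality between spacelike separated algebras of infinite type. There the observables may be chosen to suit the state. Here they must be translates of the given $R$, and only the correlations on the hyperplanes of two frames may be used.

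Fix a unit vector $\Psi$ and a number $0<\eta<1/2$. We will add to $\Psi$ a small component, excited far away, that contains the arrangement of Lemma 3. The difficulty is that a small component ordinarily has only a small effect on an inequality. We avoid this by marking the component with `flags,' which are almost never raised in $\Psi$.

Consider first a single pair of frames, with an active hexagon and an array as in Lemma 3. For each of the six points $p_{ij}$ in (\ref{table}), add $m$ further systems in the state $\ket{0}$, with early point $p_{ij}$, any displacement in $N$, and transverse $z_s$. Say that the flag at $p_{ij}$ is \emph{raised} if all $m$ of their early values are $+1$. Each of the six hyperplanes carries two flags, and each flag lies on two hyperplanes. These incidences form a single cycle, in the order displayed in (\ref{tests}).

Let $F$ be the event that the flag at $p_{11}$ is raised. Let $D_\sigma$ be the event that exactly one of the flags on $\sigma$ is raised, or that both are raised and $G_\sigma$ fails. Suppose that $F$ occurs and that no $D_\sigma$ does. Going around the cycle, we find that all the flags are raised and that all six events $G_\sigma$ occur, which is impossible. Every joint distribution therefore satisfies
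\begin{equation}\label{flag}
\mu(F) \leq \sum_\sigma \mu(D_\sigma).
\end{equation}
Each of these seven events concerns a single hyperplane of one of the two frames. So a state whose Born probabilities violate (\ref{flag}) excludes the pair.

In the model, $F$ is certain and each $D_\sigma$ has probability less than $\delta$. For independent values with mean $\omega(R)$, each of the seven events has probability at most $2\kappa^m$, where $\kappa=\frac12(1+\omega(R))<1$. Taking $\delta$ small and $m$ large, we obtain from Lemma 2 an admissible set and a local operator $L$ with
\begin{equation}\label{seven}
\nrm{P_F L\Omega}>0.9, \qquad \nrm{P_{D_\sigma}L\Omega}<0.1, \qquad
\nrm{P_F\Omega},\ \nrm{P_{D_\sigma}\Omega}<\eta/10 .
\end{equation}

The same $L$ serves for all nearby pairs of frames. For such a pair, move each site parallel to the original plane $\Pi$ until its two times in the new frames equal its former times in the old ones. This determines the new site uniquely and continuously. Sites that shared a hyperplane still do so, and for small changes the set remains admissible. The seven projections are polynomials in the observables at the sites, and so vary strongly continuously. Thus (\ref{seven}) holds throughout a compact neighborhood of the original pair.

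Cover $\mathcal{K}$ by finitely many such neighborhoods, with operators $L_1,\ldots,L_q$. Let $\mathcal{E}_j$ be the family of all projections that arise from the $j$th neighborhood. Each $\mathcal{E}_j$ is bounded in norm, strongly compact, and localized in one bounded region.

For any family $\mathcal{E}$ with these three properties, and spacelike $z$,
\begin{equation}\label{unif}
\ip{\Xi}{A(\rho z)\,\Xi'} \to \omega(A)\ip{\Xi}{\Xi'} \qquad (\rho\to\infty),
\end{equation}
uniformly for $A\in\mathcal{E}$ and for $\Xi$, $\Xi'$ in compact sets. Indeed, if $\Xi=B\Omega$ and $\Xi'=B'\Omega$ with $B$, $B'$ local, the left side equals $\ip{B'^\dag B\Omega}{U(\rho z)A\Omega}$ for large $\rho$. The weak convergence in (iii) is uniform on the compact set $\{A\Omega : A\in\mathcal{E}\}$. The general case follows by approximating the vectors.

Define $\Phi_0=\Omega$ and $\Phi_j=L_j(a_j)\Phi_{j-1}$, where $a_j=\rho_j z$. Hold the earlier translations fixed and let $\rho_j\to\infty$. Then $L_j(a_j)$ eventually commutes with the earlier translated projections, and (\ref{unif}) gives the uniform limits
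\begin{equation}
\begin{array}{ll}
\nrm{\Phi_j}\to\nrm{\Phi_{j-1}}, & \\[2pt]
\nrm{P(a_i)\Phi_j}\to\nrm{P(a_i)\Phi_{j-1}}, & P\in\mathcal{E}_i,\ i<j, \\[2pt]
\nrm{P(a_j)\Phi_j}\to\nrm{PL_j\Omega}\,\nrm{\Phi_{j-1}}, \qquad & P\in\mathcal{E}_j, \\[2pt]
\nrm{P(a_j)\Psi}\to\nrm{P\Omega}, & P\in\mathcal{E}_j .
\end{array}
\end{equation}
By compactness, the inequalities (\ref{seven}) hold with a uniform margin on each neighborhood. Choose $\rho_1,\ldots,\rho_q$ successively large, and let $\Phi=\Phi_q/\nrm{\Phi_q}$. Then, for every pair in $\mathcal{K}$, there is a translated admissible set for which (\ref{seven}) holds with $\Phi$ in place of $L\Omega$ and $\Psi$ in place of $\Omega$. Translation takes hyperplanes of a frame to hyperplanes of the same frame, so (\ref{flag}) still applies.

The triangle inequality now gives
\begin{equation}
\nrm{P_F(\Psi+\eta\Phi)}>0.8\,\eta, \qquad \nrm{P_{D_\sigma}(\Psi+\eta\Phi)}<0.2\,\eta .
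\end{equation}
Let $\Psi'$ be the normalization of $\Psi+\eta\Phi$. It lies within $2\eta$ of $\Psi$, and for every pair in $\mathcal{K}$,
\begin{equation}
\nrm{P_F\Psi'}^2-\sum_\sigma\nrm{P_{D_\sigma}\Psi'}^2
> \frac{(0.64-0.24)\,\eta^2}{(1+\eta)^2} > \frac{\eta^2}{10}.
\end{equation}
A Born probability changes by at most twice the change in the unit vector. Hence all unit vectors within $\eta^2/140$ of $\Psi'$ violate (\ref{flag}) for every pair in $\mathcal{K}$. Since $\Psi$ and $\eta$ were arbitrary, the theorem is proved.

\section{Preferred frames, fixed and otherwise}

The earlier theorems show that an interpretation with local possessed values must give up the Born rule somewhere. They leave room for two sorts of compromise. One might keep the rule exactly in more than one frame, though not in all. Or one might treat all frames alike, and accept a moderate error in each.

Theorem 3 closes off the first. For a generic state, any joint distribution of the values of the $R(x)$ satisfies the Born rule in at most one frame. If it does so in one, then that frame is singled out by the distribution itself, whether or not it is mentioned in the laws. The use of a single equilibrium foliation, as in the models of D\"urr \emph{et al.} \cite{Durr}, is in this respect as much as can be asked for.

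Theorem 2 closes off the second. For a given interpretation, let $\bar\epsilon(\Sigma)$ be the supremum of its error in $\Sigma$ over all states and admissible sets. Letting $\delta\to0$ in (\ref{bound}), we find that
\begin{equation}
\sum_{i}\big(1-\bar\epsilon(\Sigma_i)\big)\leq1
\end{equation}
for every finite set of distinct frames. Thus $\bar\epsilon(\Sigma)=1$ for all but countably many frames, and an interpretation whose worst-case error is the same in all frames has the greatest possible error in each. Choosing a preferred frame at random (compare \cite{Drezet}) attains the bound. No other way of assigning values, whatever its dynamics, can improve on it.

These results have limits. They do not touch interpretations on which possessed values are relational, and may vary with the hypersurface \cite{BH}. In the field-theoretic setting they concern an observable that is fixed independently of the state, together with its translates. The proofs use a transverse direction, and so say nothing about a spacetime with one spatial dimension. Nor do they imply that the preferred frame could be detected, since nothing guarantees that the early values leave records which could be compared with the late ones. Within these limits, the obstacle to what Bell \cite{Bell} called serious Lorentz invariance does not depend on what experimenters are able to do. It follows from locality, the positivity of energy and the properties of the vacuum, and it is present as soon as there are two frames.

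\end{document}
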